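\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title[Growth and regularity of Lyapunov exponents]{Growth and regularity of the Lyapunov exponents\\ of complex H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the positive Lyapunov exponent of a composition of H\'enon maps is comparable to the logarithm of its largest coefficient, with no restriction on the Jacobians of the factors. This answers a question of Cantat and Dujardin. We also prove that the exponents are locally H\"older continuous in the parameters. Both results follow from a large deviation estimate which is uniform over the parameter space.
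\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $p$ of degree $d\geq 2$ in one variable, the Lyapunov exponent of the equilibrium measure equals $\log d$ plus the sum of the escape rates of the critical points \cite{P}. This formula shows that the exponent is H\"older continuous in $p$. Together with the estimates of Branner and Hubbard \cite{BH}, it also shows that the exponent of a monic centered polynomial grows like the logarithm of the coefficients.

By Friedland and Milnor \cite{FM}, a polynomial automorphism of $\C^2$ with positive entropy is conjugate to a composition
\[
f=h_m\circ\dots\circ h_1,\qquad h_i(x,y)=(p_i(x)-a_iy,\,x),
\]
where $a_i\neq0$ and $p_i$ is monic and centered, of degree $d_i\geq2$. Let $\HH$ be the space of these maps with given degrees $d_i$. The degree of $f$ is $d=\prod d_i$, its Jacobian is $\delta=\prod a_i$, and $(a_1,\dots,a_m)$ is its \emph{multi-Jacobian}. Let $\|f\|$ be the largest modulus among the $a_i$ and the coefficients of the $p_i$, and put
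\[
s(f)=1+\log^+\|f\|,\qquad S(f)=s(f)+\log^+|\delta|^{-1}.
\]
The measure of maximal entropy $\mu=\mu_f$ is ergodic. By \cite{BS3}, its exponents satisfy $\chi^+\geq\log d$, $\chi^-\leq-\log d$ and $\chi^++\chi^-=\log|\delta|$.

Bedford and Smillie \cite{BS5} expressed $\chi^+$ in terms of the tangencies between the unstable manifolds and the foliation of the escaping set. These tangencies replace the critical points, but there may be infinitely many of them and they are hard to locate. Dujardin \cite{Du} used them to prove that $\chi^+$ is continuous (see also \cite{BCS}). The growth of $\chi^+$ was studied only recently. Let $M(f)$ denote the largest escape rate of a critical point of one of the $p_i$.

\begin{thm}[Cantat, Dujardin \cite{CD}]\label{thm:CD}
Fix the multi-Jacobian. There are $C_1,C_2>0$, depending on it and on the degrees, such that $C_1M(f)\leq\chi^+(f)\leq C_2M(f)$ whenever $M(f)\geq1$.
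\end{thm}

Their proof perturbs the one-variable estimates. It lets the $a_i$ diverge at a rate controlled by $M(f)$, and it breaks down when they diverge faster, for instance when $m=2$, $a_1=a_2^{-1}\to\infty$ and the $p_i$ are fixed. They leave open whether a version of Theorem \ref{thm:CD} holds when only the Jacobian is fixed \cite[\S1.5]{CD}. We show that the Jacobian need not be fixed either.

\begin{thmx}\label{thm:A}
There is a constant $C$, depending only on $d$, such that
\[
C^{-1}s(f)\leq\chi^+(f)\leq C\,s(f)\qquad\text{for all }f\in\HH.
\]
In particular, $\chi^+-\chi^-$ is comparable to $S(f)$ and is a proper function on $\HH$.
\end{thmx}

Since $M(f)=O(s(f))$, the lower bound of Theorem \ref{thm:CD} holds with a constant depending only on $d$. The upper bound has to involve the $a_i$, because in the example above $M(f)$ is constant and $\chi^+\to\infty$.

\begin{cor}\label{cor:A}
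\begin{enumerate}
\item For each $\delta\neq0$, the maps in $\HH$ with Jacobian $\delta$ and connected Julia set form a compact set.
\item Among maps with Jacobian $\delta$, the Hausdorff dimension of $\mu_f$ is comparable to $1/s(f)$.
\item An irreducible algebraic family in $\HH$ on which $\chi^+$ is bounded consists of a single map.
\end{enumerate}
\end{cor}

Part (1) was known for a fixed multi-Jacobian \cite{CD}. Part (3) is the input needed in \cite[\S1.5]{CD} to remove that hypothesis from the theorem on stable algebraic families.

The proof of Theorem \ref{thm:A} controls most orbits, and not just their average. This gives three further results. Write $L_n(f)=\int\log\|Df^n\|\,d\mu_f$, so that $\chi^+=\lim L_n/n$.

\begin{thmx}\label{thm:B}
There are $C,c>0$, depending only on $d$, with the following property. For every $f\in\HH$ there is a number $\beta(f)$ with $|\beta(f)|\leq C\,S(f)$ such that
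\[
|L_n(f)-n\chi^+(f)-\beta(f)|\leq C\,S(f)\,e^{-cn}\qquad\text{for all }n\geq0.
\]
\end{thmx}

\begin{thmx}\label{thm:C}
The functions $\chi^+$ and $\chi^-$ are locally H\"older continuous on $\HH$.
\end{thmx}

\begin{thmx}\label{thm:D}
Let $f_t\in\HH$ depend holomorphically on $t$ in a punctured disk, with coefficients meromorphic at $0$. Let $q\geq0$ be the largest order of their poles. Then the limit
\[
\lambda=\lim_{t\to0}\frac{\chi^+(f_t)}{\log|t|^{-1}}
\]
exists, and $C^{-1}q\leq\lambda\leq Cq$ with $C$ depending only on $d$.
\end{thmx}

To our knowledge, Theorem \ref{thm:C} is new even for quadratic H\'enon maps. We do not determine the H\"older exponent, and we make no claim about its behavior as $\delta\to0$. Theorem \ref{thm:D} is modeled on a theorem of Favre for endomorphisms \cite{Fa}. For $m=1$ the existence of the limit is stated by Irokawa \cite[Theorem 1.2]{I}, with $\lambda$ expressed as a non-Archimedean exponent.

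Our focus on tangencies follows Firsova, Radu and Tanase \cite{FRT}. For quadratic maps in a horseshoe region, they trap the tangencies in the gap between the pieces of the horseshoe. They locate them by Rouch\'e's theorem and control their topology through the Euler characteristic, without perturbative assumptions. A general large composition is not a horseshoe. We show that, unless its Jacobian is large, it still has such a gap after its factors are permuted cyclically and its coordinates are rescaled. The gap traps a definite proportion of the tangencies on every iterate of a horizontal line. By the Riemann--Hurwitz formula, a definite proportion of the curve then lies in well separated pieces of bounded degree.

Two ideas in the proofs are borrowed. Deducing expansion from area estimates is classical, see \cite{BS3,BD}. For a fixed map, de Th\'elin, Dinh and Kaufmann \cite{DDK} obtain such estimates outside exponentially small sets. The passage from large deviations to H\"older continuity follows Goldstein and Schlag \cite{GS}.

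\section{A weighted filtration}\label{sec:filtration}

Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ are positive, depend only on $d$, and may change from line to line. We write $s=s(f)$ and $S=S(f)$. We use the Euclidean norm on $\C^2$ and the operator norm on matrices, and we normalize $dd^c$ so that $dd^c\log|t|$ is the Dirac mass at $0\in\C$.

We recall some facts from \cite{BS1,FS}. The Green functions $G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$ are continuous and plurisubharmonic, and $G^\pm\circ f^{\pm1}=dG^\pm$. The function $G=\max(G^+,G^-)$ equals $\log^+\|z\|$ up to a bounded term. With $T^\pm=dd^cG^\pm$ we have
\[
\mu=T^+\wedge T^-=(dd^cG)^2,
\]
and $\mu$ is supported on the set $K$ of points with bounded two-sided orbit. For every algebraic curve $X$, the currents $d^{-k}[f^k(X)]$ converge to a positive multiple of $T^-$. Finally, $\mu$ is the unique measure of maximal entropy \cite{BLS}, so it is preserved by polynomial conjugacies and $\mu_{f^{-1}}=\mu_f$.

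Extend $p_i,a_i,d_i$ periodically to all integers $i$. An orbit is then a sequence with $x_{i+1}=p_i(x_i)-a_ix_{i-1}$, and $f^n(x_1,x_0)=(x_{nm+1},x_{nm})$. Let $r_i$ be the largest modulus of a root of $p_i$. There is a unique $m$-periodic sequence of radii $R_i\geq1$ with
\begin{equation}\label{eq:R}
R_i^{d_i}=\max\bigl(1,\ r_i^{d_i},\ R_{i+1},\ |a_i|R_{i-1}\bigr),
\end{equation}
because in the variables $\log R_i$ this is the fixed point equation of a contraction. Put $R=\max R_i$. The inequalities $R_i^{d_i}\geq R_{i+1}$ give $R_i\geq R^{1/d}$. They also come with $r_i\leq R$ and $|a_i|\leq R^d$ from \eqref{eq:R}. At an index where $R_i=R$, equation \eqref{eq:R} gives $R\leq\max(1,r_i,|a_i|)\leq1+\|f\|$. Hence
\begin{equation}\label{eq:Rs}
c\,s\leq1+\log R\leq C\,s.
\end{equation}

In the coordinates $y_i=x_i/R_i$ the recurrence becomes
\begin{equation}\label{eq:y}
b_iy_{i+1}=q_i(y_i)-c_iy_{i-1},
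\end{equation}
where
\[
q_i(y)=\frac{p_i(R_iy)}{R_i^{d_i}},\qquad b_i=\frac{R_{i+1}}{R_i^{d_i}},\qquad c_i=\frac{a_iR_{i-1}}{R_i^{d_i}}.
\]
The polynomial $q_i$ is monic and centered, with roots in $\overline\D$. Moreover $R^{-d}\leq b_i\leq1$ and $|c_i|\leq1$.

\begin{lemma}[\textbf{Escape}]\label{lem:escape}
Let $q$ be monic of degree $\nu\geq2$ with roots in $\overline\D$. If $|w|\geq4$ and $|w'|\leq|w|$, then
\[
\max\bigl(\tfrac54|w|,\ (|w|/2)^\nu\bigr)\leq|q(w)-w'|\leq(2|w|)^\nu.
\]
\end{lemma}

\begin{proof}
We have $(\frac34|w|)^\nu\leq|q(w)|\leq(\frac54|w|)^\nu$ and $|w'|\leq4(|w|/4)^\nu$. This gives the upper bound, and the lower bound $(3^\nu-4)(|w|/4)^\nu$. Now use $3^\nu-4\geq\max(5,2^\nu)$.
\end{proof}

Let $W\subset\C^2$ be the set where $|y_0|\leq\max(4,|y_1|)$. It contains the $x$-axis.

\begin{prop}[\textbf{Filtration}]\label{prop:filtration}
\begin{enumerate}
\item Along an orbit starting in $W$, the sequence $\max(4,|y_i|)$, $i\geq0$, is non-decreasing. In particular $f(W)\subset W$.
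\item On $W$ we have $G^+=\log\max(4,|y_1|)+O(s)$.
\item Orbits in $K$ satisfy $|y_i|<4$ for all $i$.
\item Where $|y_i|\leq4$, we have $\log\|Dh_i\|\leq Cs$ and $\log\|(Dh_i)^{-1}\|\leq CS$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows by induction from Lemma \ref{lem:escape} and $b_i\leq1$.

If $|y_1|\geq4$, the lemma also gives $\log|y_{i+1}|=d_i\log|y_i|+O(s)$ for $i\geq1$. Summing a geometric series, we get $G^+=\log|y_1|+O(s)$. If $|y_1|<4$, then $0\leq G^+\leq Cs$ by the maximum principle on horizontal disks. This proves (2).

For a bounded orbit let $\sigma=\sup|y_i|$. If $\sigma\geq1$, then \eqref{eq:y} gives $(\sigma-1)^2\leq2\sigma$, so $\sigma<4$. This proves (3).

For (4), use $|p_i'(x_i)|\leq d(5R)^{d-1}$ and $|a_i|\leq R^d$, together with $\|(Dh_i)^{-1}\|=\|Dh_i\|/|a_i|$ and $|a_i|^{-1}\leq|\delta|^{-1}R^{md}$.
\end{proof}

A cyclic permutation of the factors conjugates $f$ to a map with the same values of $d$, $\delta$, $R$, $s$ and $S$. We use this freedom to weaken the dependence of $f$ on its second variable.

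\begin{lemma}[\textbf{Choice of the first factor}]\label{lem:cyclic}
If $|\delta|\leq R^{1/2}$, then $|c_1|\leq R^{-1/(2m)}$ after a cyclic permutation of the factors.
\end{lemma}

\begin{proof}
We have $\prod_{i=1}^m|c_i|=|\delta|\prod_{i=1}^mR_i^{1-d_i}\leq|\delta|/R\leq R^{-1/2}$.
\end{proof}

\section{Trapping the tangencies}\label{sec:trapping}

Write the first coordinate of $f$ as $x_{m+1}=R_1^d\,F(y_1,y_0)$, and let $g(y)=F(y,0)$. This is a monic polynomial of degree $d$.

\begin{lemma}[\textbf{The gap}]\label{lem:gap}
\begin{enumerate}
\item If $|y_1|\geq4$ and $|y_0|\leq|y_1|$, then $|F(y_1,y_0)|\geq4$. In particular, the roots and critical points of $g$ lie in $\{|y|<4\}$.
\item If $|y_0|,|y_1|\leq4$, then $|F(y_1,y_0)-g(y_1)|\leq C|c_1|$.
\item There is $\kappa\in(0,1]$, depending only on $d$, such that if $R>1$ and $|c_1|<1$, then $g$ has a critical value of modulus at least $\kappa$.
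\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq m+1$ put $D_i=d_1\cdots d_{i-1}$, $\rho_i=R_i/R_1^{D_i}$ and $z_i=\rho_iy_i$. Put also $z_0=y_0$. Then $\rho_1=1$ and $\rho_{i+1}=b_i\rho_i^{d_i}$, so the $\rho_i$ are non-increasing. We have $F=z_{m+1}$ and
\[
z_{i+1}=\tilde q_i(z_i)-\tilde c_iz_{i-1},\qquad\tilde q_i(z)=\rho_i^{d_i}q_i(z/\rho_i),
\]
where $\tilde c_1=c_1$ and $\tilde c_i=c_i\rho_i^{d_i}/\rho_{i-1}$ for $i\geq2$. The $\tilde q_i$ are monic and centered with roots in $\overline\D$, and $|\tilde c_i|\leq1$. Part (1) follows from Lemma \ref{lem:escape} and the Gauss--Lucas theorem. Part (2) holds because $F$ is a polynomial in $y_1$ and $c_1y_0$ with bounded coefficients.

We turn to (3). Since $\rho_{m+1}=R_1^{1-d}<1$, there is a first index $j\in\{1,\dots,m\}$ with $b_j<1$. Then $\rho_1=\dots=\rho_j=1$. By \eqref{eq:R}, either $r_j=R_j$ or $|c_j|=1$. In the first case $\tilde q_j$ has a root on the unit circle. In the second case $j\geq2$ and $|\tilde c_j|=1$.

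Thus $(\tilde q_1,\dots,\tilde q_m,\tilde c_2,\dots,\tilde c_m)$ belongs to a compact set of tuples, namely those for which the largest modulus among the roots and the $\tilde c_i$ equals $1$. The largest modulus of a critical value of $g$ depends continuously on the tuple. It therefore suffices to show that it never vanishes on this compact set.

Suppose that it does. Then $g$ has a single root. Define
\[
Z_0=0,\qquad Z_1=y,\qquad Z_{i+1}=\tilde q_i(Z_i)-\tilde c_iZ_{i-1},
\]
so that $Z_i$ is monic of degree $D_i$ for $i\geq1$, and $Z_{m+1}=g$. As $\tilde q_i$ is centered,
\begin{equation}\label{eq:deg}
\deg(Z_{i+1}-Z_i^{d_i})<(d_i-1)D_i.
\end{equation}
By induction each $Z_i$ is centered, and hence $g=y^d$. Now assume that $Z_{i+1}=y^{D_{i+1}}$. In the product
\[
Z_i^{d_i}-Z_{i+1}=\prod_{\omega^{d_i}=1}(Z_i-\omega y^{D_i}),
\]
the $d_i-1$ factors with $\omega\neq1$ have degree $D_i$. By \eqref{eq:deg} the remaining factor vanishes. So $Z_i=y^{D_i}$ for all $i\geq1$. The recurrence then forces $\tilde q_i(z)=z^{d_i}$ for all $i$, and $\tilde c_i=0$ for $i\geq2$. This tuple is not in our compact set.
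\end{proof}

We now follow the iterates of the $x$-axis. Fix $k\geq0$ and let $\gamma(t)=f^k(t,0)$ for $t\in\C$. This curve lies in $W$, and its coordinates have degree at most $d^k$. Let $Y_n(t)$ be the first coordinate of $f^n(\gamma(t))$ divided by $R_1$. It is a polynomial of degree $d^{k+n}$. The critical points of $Y_{n+1}$ are the tangencies between the curve $f^n\circ\gamma$ and the level curves of $F$.

A \emph{piece of level $n$} is a component $U$ of $\{|Y_n|<4\}$. It is simply connected, and $Y_n$ maps it properly onto $\{|y|<4\}$ with some degree $\deg U$. By Proposition \ref{prop:filtration}(1), every piece of level $n+1$ lies in a piece of level $n$. We call it a \emph{child} of that piece.

Let $\Phi_n=R_1^{1-d}Y_{n+1}$, which is the value of $F$ along $f^n\circ\gamma$. By Lemma \ref{lem:gap}(1), scaling the second argument of $F$ down to $0$ creates no zeros on $\partial U$. So $\Phi_n$ has as many zeros in $U$ as $g\circ Y_n$. Hence
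\begin{equation}\label{eq:children}
\text{the degrees of the children of }U\text{ add up to }d\cdot\deg U.
\end{equation}
For $E\subset\C$ let $A(E)=\int_E\|\gamma'\|^2$, the area of $\gamma(E)$.

\begin{prop}[\textbf{Good children}]\label{prop:good}
There is $R_*\geq2$, depending only on $d$, with the following property. Suppose that
\begin{equation}\label{eq:adapted}
R\geq R_*\qquad\text{and}\qquad|c_1|\leq R^{-1/(2m)},
\end{equation}
and put $\varepsilon=R^{-1/(2d^2)}$. Then the children of each piece $U$ can be labeled good or bad so that
\begin{equation}\label{eq:good}
\sum_{V\text{ good}}\deg V\geq\frac{\deg U}{2},\qquad
\varepsilon^{-1}\sum_{V\text{ good}}A(V)+\sum_{V\text{ bad}}A(V)\leq A(U).
\end{equation}
\end{prop}

\begin{proof}
Recall that $R_1\geq R^{1/d}$. Take $R_*$ so large that \eqref{eq:adapted} implies $|F-g|<\kappa/4$ on the bidisk $\{|y_0|,|y_1|\leq4\}$, and also
\[
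\varepsilon_0:=8\kappa^{-1}R_1^{1-d}<1,\qquad2d\,\varepsilon_0^{1/d}\leq\varepsilon.
\]
Let $U$ have level $n$ and degree $\nu$.

\emph{Counting the tangencies.} The function $g\circ Y_n$ has $\nu d$ zeros in $U$. It has $\nu d-1$ critical points there: $\nu-1$ critical points of $Y_n$, by Riemann--Hurwitz, and $\nu(d-1)$ solutions of $g'(Y_n)=0$. By Lemma \ref{lem:gap}(3), at least $\nu$ of the latter are trapped in the gap $\{|g\circ Y_n|\geq\kappa\}$.

The components of $U\cap\{|g\circ Y_n|<\kappa\}$ are simply connected and relatively compact in $U$. By Riemann--Hurwitz their number is at least
\[
\nu d-(\nu d-1-\nu)=\nu+1.
\]
On their boundaries $|\Phi_n-g\circ Y_n|<\kappa/4$ and $|\Phi_n|>\kappa/2$. By Rouch\'e's theorem each of them contains a zero of $\Phi_n$, and hence a component of $\{|\Phi_n|<\kappa/2\}$.

So $U\cap\{|\Phi_n|<\kappa/2\}$ has at least $\nu+1$ components. They are simply connected, and $2\Phi_n/\kappa$ maps each of them properly onto $\D$, with degrees adding up to $\nu d$. At most $\nu/2$ of them have degree greater than $2d$. Hence at least $\nu/2$ have degree at most $2d$. We call these \emph{islands}.

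The children of $U$ are the components of $U\cap\{|2\Phi_n/\kappa|<\varepsilon_0\}$. Label a child good if it lies in an island. Every island contains a child, which gives the first inequality in \eqref{eq:good}.

\emph{Contraction of area.} Identify an island $I$ conformally with $\D$. Then $2\Phi_n/\kappa$ is a Blaschke product of degree at most $2d$. The children in $I$ are therefore covered by at most $2d$ pseudo-hyperbolic disks of radius $r=\varepsilon_0^{1/(2d)}$.

For a holomorphic map $\psi:\D\to\C^2$ the function $\|\psi'\|^2$ is subharmonic, so
\[
\int_{|\zeta|<r}\|\psi'\|^2\leq r^2\int_{\D}\|\psi'\|^2.
\]
By conformal invariance, each of our disks has area at most $r^2A(I)$. So the children in $I$ have total area at most $2d\,\varepsilon_0^{1/d}A(I)\leq\varepsilon A(I)$. The bad children are disjoint from the islands, and the second inequality follows.
\end{proof}

\section{Expansion along most orbits}\label{sec:expansion}

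\begin{prop}[\textbf{Large deviations}]\label{prop:LD}
Suppose that $R\leq R_*$ or that \eqref{eq:adapted} holds. Then for all $n\geq1$,
\[
\mu\{\log\|Df^n\|<c\,n\,s\}\leq Ce^{-cn}.
\]
\end{prop}

\begin{proof}
If $R\leq R_*$, put $\varepsilon=1$ and label every child good. Then \eqref{eq:good} holds in both cases. All constants below are independent of $k$.

\emph{Step 1: an absolutely continuous measure on the curve.} Let $\sigma_N$ be the probability measure on $\{|Y_N|<4\}$ with density $|Y_N'|^2/(16\pi d^{k+N})$. By \eqref{eq:children}, a piece $U$ of level $n\leq N$ has mass $d^{-k-n}\deg U$. So if $n<N$, its good children carry at least the fraction $1/(2d)$ of its mass.

Let $\tau(t)$ be the number of good pieces of levels $1,\dots,N$ containing $t$. Conditioning on one level at a time gives
\[
\int2^{-\tau}d\sigma_N\leq\Bigl(1-\frac1{4d}\Bigr)^N\leq e^{-N/(4d)}.
\]
By Markov's inequality,
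\begin{equation}\label{eq:tau}
\sigma_N\{\tau\leq N/(4d)\}\leq(2/e)^{N/(4d)}.
\end{equation}
Iterating the second inequality in \eqref{eq:good} gives
\[
\int_{|Y_N|<4}\varepsilon^{-\tau}\|\gamma'\|^2\leq A(\{|Y_0|<4\})\leq32\pi R^2d^k.
\]
The last bound holds because both coordinates of $\gamma$ have degree at most $d^k$ and are bounded by $4R$ on $\{|Y_0|<4\}$. Since $|Y_N'|\leq\|Df^N\circ\gamma\|\,\|\gamma'\|$, we get for every $T>0$
\begin{equation}\label{eq:area}
\sigma_N\{\|Df^N\circ\gamma\|\leq T,\ \tau>N/(4d)\}\leq2T^2R^2\varepsilon^{N/(4d)}d^{-N}.
\end{equation}

Take $T=R^{-1}\varepsilon^{-N/(8d)}d^{N/4}$. The right side of \eqref{eq:area} becomes $2d^{-N/2}$. In both of our cases, \eqref{eq:Rs} gives $\log T\geq cNs-Cs$. Combining \eqref{eq:tau} and \eqref{eq:area}, and increasing $C$ to cover small $N$, we find $\eta>0$ depending only on $d$ such that
\begin{equation}\label{eq:step1}
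\sigma_N\{\log\|Df^N\circ\gamma\|\leq3\eta Ns\}\leq Ce^{-cN}.
\end{equation}

\emph{Step 2: the slice of $T^+$.} Let $\sigma=d^{-k}dd^c(G^+\circ\gamma)$, a probability measure on $\C$. Put $u=\log\|Df^n\circ\gamma\|$ and $\theta=\eta ns$. The function $u$ is continuous and subharmonic, and $dd^cu$ has mass at most $d^{k+n}$. It tends to $+\infty$ at infinity, because $Y_n'$ has larger degree than $\gamma'$.

Let $N=n+\lfloor\alpha n\rfloor$. On the support of $\sigma_N$, parts (1) and (4) of Proposition \ref{prop:filtration} give
\[
\log\|Df^N\circ\gamma\|\leq u+C\alpha ns.
\]
Fix $\alpha>0$ so that $C\alpha\leq\eta$. Then \eqref{eq:step1} gives $\sigma_N\{u\leq2\theta\}\leq Ce^{-cn}$.

Let $v$ be the logarithmic potential of normalized area on $\{|w|<4\}$. It differs from $\log\max(4,|w|)$ by at most $1/2$, and $\sigma_N=d^{-k-N}dd^c(v\circ Y_N)$. Proposition \ref{prop:filtration}(2), applied at the point $f^N(\gamma(t))$, yields
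\[
|G^+\circ\gamma-d^{-N}v\circ Y_N|\leq Cs\,d^{-N}\qquad\text{on }\C.
\]

Consider the test function
\[
\varphi=\theta^{-1}\bigl(\max(u,2\theta)-\max(u,\theta)\bigr).
\]
It is continuous with compact support, and $\mathbf 1_{\{u\leq\theta\}}\leq\varphi\leq\mathbf 1_{\{u\leq2\theta\}}$. The total variation of $dd^c\varphi$ is at most $2d^{k+n}/\theta$. Integrating by parts,
\[
\Bigl|\int\varphi\,d(\sigma-\sigma_N)\Bigr|\leq d^{-k}\cdot Cs\,d^{-N}\cdot\frac{2d^{k+n}}{\theta}\leq Cd^{-\alpha n}.
\]
Therefore $\sigma\{u\leq\theta\}\leq Ce^{-cn}$.

\emph{Step 3: passing to $\mu$.} We have $\gamma_*\sigma=T^+\wedge d^{-k}[f^k(\C\times\{0\})]$. Since $G^+$ is continuous, these measures converge to a multiple of $\mu$ as $k\to\infty$. They are probability measures on the bidisk $\{|y_0|,|y_1|\leq4\}$, so the limit is $\mu$. The set $\{\log\|Df^n\|<\theta\}$ is open, and so the bound of Step 2 passes to the limit.
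\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
The upper bound follows from parts (3) and (4) of Proposition \ref{prop:filtration}. For the lower bound there are three cases.

If $R\leq R_*$, then $s\leq C$ and $\chi^+\geq\log d$. If $R>R_*$ and $|\delta|>R^{1/2}$, then $\chi^+\geq\log|\delta|\geq\frac12\log R\geq cs$. In the remaining case, Lemma \ref{lem:cyclic} lets us assume \eqref{eq:adapted}, since $\chi^+$ is invariant under conjugacy. As $\frac1n\log\|Df^n\|\to\chi^+$ almost everywhere, Proposition \ref{prop:LD} gives $\chi^+\geq cs$.

Finally, $\chi^+-\chi^-=2\chi^+-\log|\delta|$. If $|\delta|\leq1$, this is comparable to $S$. If $|\delta|>1$, it lies between $\chi^+$ and $2\chi^+$, and $S=s$. The sublevel sets of $S$ are compact in $\HH$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:A}}]
By \cite{BS5} and \cite[Theorems 5.1 and 7.3]{BS6}, the Julia set is connected if and only if $\min(\chi^+,-\chi^-)=\log d$. This is the condition $\chi^+=\log d+\log^+|\delta|$. It is closed by \cite{Du}, and it bounds $S(f)$ when $\delta$ is fixed. This proves (1).

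Young's formula \cite{Y} gives $\dim\mu_f=(1/\chi^++1/|\chi^-|)\log d$. For fixed $\delta$ the two exponents are comparable in modulus, which proves (2).

In (3), the coefficients are bounded regular functions on an irreducible algebraic variety. Hence they are constant.
\end{proof}

\section{Speed of convergence to the exponent}\label{sec:speed}

For $B\in GL_2(\C)$ let $\cond B=\|B\|\,\|B^{-1}\|=\|B\|^2/|\det B|$. In terms of this quantity, Proposition \ref{prop:LD} extends to all of $\HH$.

\begin{prop}[\textbf{Separation of singular values}]\label{prop:cond}
For all $f\in\HH$ and $n\geq1$,
\[
\mu\{\log\cond(Df^n)<c\,n\,S\}\leq Ce^{-cn}.
\]
\end{prop}

\begin{proof}
We have $\log\cond(Df^n)=2\log\|Df^n\|+n\log|\delta|^{-1}$. So the claim holds if $|\delta|\leq1$ and Proposition \ref{prop:LD} applies to $f$.

Next, conjugate $f$ by a polynomial automorphism $h$ with $\log\cond(Dh)\leq CS$ on $K$. This changes $\log\cond(Df^n)$ by $O(S)$, which can be absorbed in the constants. By Proposition \ref{prop:filtration}, cyclic permutations are conjugacies of this kind. Lemma \ref{lem:cyclic} therefore settles the case $|\delta|\leq1$.

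If $|\delta|>1$, we pass to $f^{-1}$. The equations $a_{1-i}\theta_{i+1}=\theta_i^{d_{1-i}}$ have $m$-periodic solutions $\theta_i\neq0$. For each of them $\theta_1^{d-1}$ is a monomial in the $a_j$ with bounded exponents, so $\log|\theta_i|=O(S)$. The substitution $x_{1-i}=\theta_iw_i$ turns the recurrence into
\[
w_{i+1}=\theta_i^{-d_{1-i}}\bigl(p_{1-i}(\theta_iw_i)-\theta_{i-1}w_{i-1}\bigr).
\]
Thus $f^{-1}$ is conjugate to a normalized composition $\hat f$ with Jacobian $1/\delta$, by a linear map $h$ with $\log\cond h\leq CS$. We have $S(\hat f)\leq CS(f)$, and the reverse inequality holds because the construction is symmetric. Since $\cond B^{-1}=\cond B$ and $\mu$ is invariant, the claim for $\hat f$ implies the claim for $f$.
\end{proof}

The next lemma is a three-term form of the avalanche principle of \cite{GS}.

\begin{lemma}\label{lem:matrices}
Let $P,B,Q\in GL_2(\C)$, and put
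\[
\omega=\cond P\cdot\cond Q,\qquad\Delta=\log\frac{\|PBQ\|\,\|B\|}{\|PB\|\,\|BQ\|}.
\]
Then $|\Delta|\leq\log\omega$. If $\cond B\geq2\omega$, then $|\Delta|\leq6\omega/\cond B$.
\end{lemma}

\begin{proof}
We may assume that $\|P\|=\|B\|=\|Q\|=1$. Both $\|PBQ\|/\|PB\|$ and $\|BQ\|$ lie in $[1/\cond Q,1]$, which gives the first bound.

Write $B=B_1+B_2$, where $B_1$ has rank one and norm one, and $\|B_2\|=1/\cond B$. Then
\[
\|PB_1Q\|=\|PB_1\|\,\|B_1Q\|,
\]
and each of these three norms is at least $1/\omega$. Replacing $B_1$ by $B$ changes each of them by a relative error of at most $\omega/\cond B\leq1/2$. This gives the second bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
For $z\in K$, apply Lemma \ref{lem:matrices} with
\[
Q=Df(z),\qquad B=Df^n(f(z)),\qquad P=Df(f^{n+1}(z)).
\]
Then $\log\omega\leq CS$. By the invariance of $\mu$ we have $\int\Delta\,d\mu=L_{n+2}-2L_{n+1}+L_n$.

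Suppose that $n$ exceeds a suitable constant. Then $|\Delta|\leq6e^{CS-cnS}\leq Ce^{-cn}$ outside the exceptional set of Proposition \ref{prop:cond}. On that set, and for the remaining values of $n$, we use $|\Delta|\leq CS$. Hence for all $n\geq0$,
\[
|L_{n+2}-2L_{n+1}+L_n|\leq CSe^{-cn}.
\]
So $L_{n+1}-L_n$ converges, and its limit must be $\chi^+$. Summing gives
\begin{equation}\label{eq:increment}
|L_{n+1}-L_n-\chi^+|\leq CSe^{-cn}.
\end{equation}
Summing once more and using $L_0=0$ proves the theorem.
\end{proof}

\section{Dependence on the parameters}\label{sec:holder}

It remains to control $L_n$ for a fixed $n$. We need two standard estimates, whose short proofs we include. Let $B_\rho\subset\C^2$ be the closed ball of radius $\rho$.

\begin{lemma}\label{lem:CLN}
Let $G_1,G_2$ be continuous plurisubharmonic functions on $\C^2$ which differ from $\log^+\|z\|$ by bounded terms. Suppose that the probability measures $\mu_j=(dd^cG_j)^2$ are supported in $B_\rho$. Let $\rho'>\rho$, and let $u$ be continuous and plurisubharmonic with $a\leq u\leq b$ on $B_{\rho'}$. Then
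\[
\Bigl|\int u\,d(\mu_1-\mu_2)\Bigr|\leq\frac{4(b-a)}{\log(\rho'/\rho)}\,\sup_{B_{\rho'}}|G_1-G_2|.
\]
\end{lemma}

\begin{proof}
Put $\ell=(b-a)/\log(\rho'/\rho)$ and $v=a+\ell\log(\|z\|/\rho)$. Let $\psi_1$ equal $\max(u,v)$ on $B_{\rho'}$ and $v$ elsewhere, and let $\psi_2=\max(a,v)$. Both functions are continuous and plurisubharmonic, and they grow like $\ell\log\|z\|$. So each measure $dd^c\psi_i\wedge dd^cG_j$ has mass at most $\ell$.

The difference $\varphi=\psi_1-\psi_2$ is supported in $B_{\rho'}$ and equals $u-a$ on $B_\rho$. Integrating by parts,
\[
\int u\,d(\mu_1-\mu_2)=\int(G_1-G_2)\,dd^c\varphi\wedge dd^c(G_1+G_2),
\]
and the bound follows.
\end{proof}

For the rest of this section, fix a small closed ball $\Lambda\subset\HH$, on which the constants may depend. Choose $\rho$ so that $K_f\subset B_\rho$ for all $f\in\Lambda$. Let $f,\tilde f\in\Lambda$ be at a small distance $\epsilon$ from each other.

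\begin{lemma}[cf.\ \cite{FS}]\label{lem:green}
There is $\alpha\in(0,1]$ such that $|G^\pm_f-G^\pm_{\tilde f}|\leq C\epsilon^\alpha$ on $B_{2\rho}$.
\end{lemma}

\begin{proof}
We treat $G^+$, the other case being symmetric. Fix $z\in B_{2\rho}$ and let $k_0=\lfloor c\log(1/\epsilon)\rfloor$. Let $k$ be the first time $j\leq k_0$ at which $G^+_f(f^j(z))\geq1$. If there is no such time, let $k=k_0$.

Up to time $k$ the orbit stays in a fixed compact set. So $\|f^k(z)-\tilde f^k(z)\|\leq C^k\epsilon\leq\epsilon^{1/2}$ if $c$ is small. The function $(f,z)\mapsto G_f^+(z)$ is continuous, and it is pluriharmonic where it is positive. If $G^+_f(f^k(z))\geq1$, we therefore get $|G^+_f(z)-G^+_{\tilde f}(z)|\leq C\epsilon^{1/2}$. Otherwise both $G^+_f(z)$ and $G^+_{\tilde f}(z)$ are at most $Cd^{-k_0}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:C}}]
On $B_{2\rho}$ we have
\[
\tfrac n2\log|\delta|\leq\log\|Df^n\|\leq Cd^n.
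\]
Lemmas \ref{lem:CLN} and \ref{lem:green} give
\[
\Bigl|\int\log\|Df^n\|\,d(\mu_f-\mu_{\tilde f})\Bigr|\leq Cd^n\epsilon^\alpha.
\]

Suppose that $\epsilon\leq C^{-n}$ and $z\in K_{\tilde f}$. The orbits of $z$ under $f$ and $\tilde f$ stay within distance $C^n\epsilon$ for $n$ steps, so $\|Df^n(z)-D\tilde f^n(z)\|\leq C^n\epsilon$. Both matrices have norm at least $C^{-n}$. Hence there is $E>1$ such that
\[
|L_n(f)-L_n(\tilde f)|\leq E^n\epsilon^\alpha\qquad\text{whenever }\epsilon\leq E^{-n}.
\]

Choose the largest $n$ with $E^{n+1}\leq\epsilon^{-\alpha/2}$. By \eqref{eq:increment},
\[
|\chi^+(f)-\chi^+(\tilde f)|\leq Ce^{-cn}+2\epsilon^{\alpha/2}\leq C\epsilon^{\alpha'}
\]
for some $\alpha'>0$. The same holds for $\chi^-=\log|\delta|-\chi^+$.
\end{proof}

\section{Degenerating families}\label{sec:degeneration}

Let $f_t$ be as in Theorem \ref{thm:D}, and put $\ell_t=\log|t|^{-1}$. In this section $t$ is small and the constants may depend on the family. Note that $S(f_t)=O(\ell_t)$. As in \cite{I}, we approximate $G=\max(G^+,G^-)$ by using forward and backward iterates together.

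For an orbit of $f_t$, regard $P_k=x_{km+1}$ and $Q_k=x_{-km}$ as polynomials in $z=(x_1,x_0)$. Fix a large integer $A$, put $T=|t|^{-A}$, and let
\[
G_k=d^{-k}\log\max(T,|P_k|,|Q_k|).
\]

\begin{lemma}\label{lem:approx}
We have $\|z\|\leq2\max(T,|P_k|,|Q_k|)$ and $|G-G_k|\leq C\ell_td^{-k}$ on $\C^2$, with $C$ independent of $k$ and $t$.
\end{lemma}

\begin{proof}
For large $A$, the recurrence has the following two properties.
\begin{itemize}
\item If $|x_i|\geq\max(T,|x_{i-1}|)$, then $|x_{i+1}|>|x_i|$ and $\log|x_{i+1}|=d_i\log|x_i|+O(1)$.
\item If $|x_i|\geq\max(T,|x_{i+1}|)$, then $|x_{i-1}|>|x_i|$ and $\log|x_{i-1}|=d_i\log|x_i|+O(\ell_t)$.
\end{itemize}
In particular, the sequence $|x_i|$ has no local maximum above $T$. So $H=\max(T,|P_k|,|Q_k|)$ bounds $|x_i|$ for $-km\leq i\leq km+1$. This gives the first claim.

On $\C^2$ we have $G^\pm\leq\log^+\|\cdot\|+C\ell_t$. Evaluating at $f_t^{\pm k}(z)$ gives $d^kG(z)\leq\log H+C\ell_t$.

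For the reverse inequality, suppose first that $H=|P_k|$. The first property then gives $G^+(f_t^k(z))\geq\log H-C\ell_t$. If $H=|Q_k|$, the second gives $G^-(f_t^{-k}(z))\geq\log H-C\ell_t$. If $H=T$, it is enough that $G\geq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:D}}]
By Theorem \ref{thm:B}, $|\chi^+(f_t)-L_n(f_t)/n|\leq C\ell_t/n$. So it suffices to show that $L_n(f_t)/\ell_t$ has a limit for each fixed $n$.

Let $u=\log\|Df_t^n\|$ and $\mu_k=(dd^cG_k)^2$. The map $\Pi=(P_k,Q_k)$ is proper, by Lemma \ref{lem:approx}. The probability measure $\mu_k$ is $d^{-2k}$ times the pullback under $\Pi$ of the Haar measure on the torus of radii $(T,T)$.

The function $u$ is bounded below, and it is at most $d^n\log^+\|z\|$ plus a constant. Letting $\rho'\to\infty$ in Lemma \ref{lem:CLN}, we get
\[
\Bigl|L_n(f_t)-\int u\,d\mu_k\Bigr|\leq C\ell_t\,d^{n-k}.
\]
So it suffices to show that $\ell_t^{-1}\int u\,d\mu_k$ has a limit for fixed $n$ and $k$.

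For $\xi\in\C^2$ and $w=(w_{ij})\in\C^4$, define
\[
\mathcal R_t(\xi,w)=\prod_{\Pi(z)=t^{-A}\xi}\ \sum_{i,j}w_{ij}\,(Df_t^n(z))_{ij},
\]
where the points $z$ are counted with multiplicity. This function is holomorphic in $(t,\xi,w)$ for $t\neq0$, and it is not identically zero for any $t$. By Lemma \ref{lem:approx} it is bounded by a fixed power of $|t|^{-1}(1+\|\xi\|+\|w\|)$. Hence it is a polynomial in $(\xi,w)$ of bounded degree, with coefficients meromorphic at $t=0$.

For polynomials of bounded degree, the mean of the logarithm of the modulus over the unit torus differs by a bounded amount from the logarithm of the largest coefficient. Apply this first to each linear factor in $w$, and then to $\mathcal R_t$. We obtain
\[
\int u\,d\mu_k=d^{-2k}\int_{(S^1)^6}\log|\mathcal R_t|+O(1)=-d^{-2k}\nu\,\ell_t+O(1).
\]
Here $\nu\in\mathbb Z$ is the least order at $t=0$ of a coefficient of $\mathcal R_t$, and the error terms are independent of $t$. This proves that $\lambda$ exists.

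Finally, $s(f_t)=q\ell_t+O(1)$, so Theorem \ref{thm:A} gives $C^{-1}q\leq\lambda\leq Cq$ with the constant of that theorem.
\end{proof}

\end{document}
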